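\documentclass[notitlepage]{scrartcl}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\newcommand{\whp}{\textbf{whp}}
\newcommand{\Whp}{\textbf{Whp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\dist}{dist}

\title{\vspace{-1.5cm}A short proof that the percolated hypercube has a nearly spanning cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anastos, Diskin, Erde, Kang, Krivelevich and Lichev proved that the percolated hypercube $Q^d_p$ typically has a cycle through at least $(1-\eps)2^d$ vertices once $pd$ exceeds a constant depending on $\eps$. We give a short proof of this theorem, with the constant $(16/\eps)^5$. The proof consists of K\"onig's theorem followed by two depth-first searches. It uses neither the layers of the hypercube nor any earlier result on percolation.
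\end{abstract}

\section{Introduction}

Let $Q^d$ denote the \emph{$d$-dimensional binary hypercube}, the graph on $\{0,1\}^d$ whose edges are the pairs at Hamming distance one. Keeping its edges independently, each with probability $p$, gives the \emph{percolated hypercube} $Q^d_p$. A recurring question about this model is how closely it follows the binomial random graph $G(n,p)$.

It is classical that $Q^d_p$ becomes connected at $p=1/2$ \cite{B77,S67} and acquires a giant component at $p=1/d$ \cite{AKS82,BKL92}. Long cycles took much longer to understand. In $G(n,C/n)$, the proportion of vertices missed by a longest cycle tends to zero as $C$ grows, by results of Ajtai, Koml\'os and Szemer\'edi \cite{AKS81} and of Fernandez de la Vega \cite{F79}. Condon, Espuny D\'iaz, Gir\~ao, K\"uhn and Osthus \cite{CDGKO} located the Hamiltonicity threshold of $Q^d_p$ at $p=1/2$, and recorded the conjecture that $pd\to\infty$ already gives a cycle of length $(1-o(1))2^d$ \whp.\footnote{With high probability, that is, with probability $1-o(1)$ as $d\to\infty$.} The conjecture was proved by Anastos, Diskin, Erde, Kang, Krivelevich and Lichev \cite{ADEKKL}, who then used their result to find cycles of all shorter even lengths \cite{ADEKKL2}.

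The purpose of this paper is to give a much simpler proof of the main theorem of \cite{ADEKKL}, which we state with an explicit constant.

\begin{theorem}\label{thm:main}
Fix $\eps\in(0,1)$ and put $C=(16/\eps)^5$. If $p=p(d)\in[0,1]$ is at least $C/d$, then \whp{} the longest cycle of $Q^d_p$ has length at least $(1-\eps)2^d$.
\end{theorem}

Thus the proportion of missed vertices is at most $16C^{-1/5}$, where the proof in \cite{ADEKKL} gives $C^{-1/850}$. It is conjectured in \cite{ADEKKL} that this proportion is exponentially small in $C$; our method does not reach that bound.

We keep the opening plan of \cite{ADEKKL}: build paths of constant length from matchings, then merge them by a depth-first search (DFS) through a reservoir. We also keep the idea of attaching a path anywhere in its end segments. In \cite{ADEKKL} the search produces paths of length $\Theta(d)$, and most of the work goes into joining them. This involves growing trees down through the layers, the Kruskal--Katona theorem, a coupling with mixed percolation, a second moment bound for monotone paths, and the giant component theorem. Our main observation is that, in a suitable partition of the cube, a single double count shows that the search can be continued until the paths have length $2^{d^{3/4}}$. Such paths are so few that they can be joined by trial and error, and none of the tools just listed is needed.

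Two recent papers are close in spirit. Anastos \cite{A26} showed that for $p=(1+\eta)/d$, with $\eta>0$ a small constant, the longest cycle has length $\Theta(\eta^22^d)$ \whp. He too packs very long paths and joins them through a reserved part of the cube. His argument rests on the expansion of the giant component and of its $2$-core, and it does not give a nearly spanning cycle. Christoph, Hunter and Sudakov \cite{CHS26} build nearly spanning cycles from linear forests in several general classes of graphs. Their results require degrees at least polylogarithmic in the number of vertices, whereas here the average degree may be constant.

Several standard ideas also enter. Counting the queries of a DFS is due to Krivelevich and Sudakov \cite{KS13}. Riordan \cite{R14} exploited the fact that unqueried edges join vertices which are on the stack together. Stopping a DFS when the finished and unvisited sets have equal size comes from Ben-Eliezer, Krivelevich and Sudakov \cite{BKS12}; see also the survey \cite{K15}. Joining large clusters along short paths supplied by isoperimetry goes back to \cite{AKS82}. Our partition is the one underlying the Hamming code \cite{H50}, which has been used before to build sparse connected dominating sets in $Q^d$ \cite{G19}.

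Section~\ref{sec:outline} outlines the argument and Section~\ref{sec:prel} contains the auxiliary lemmas. The three steps of the proof occupy Sections~\ref{sec:short}--\ref{sec:cycle}.

\subsection{Notation}

We write $V=V(Q^d)$, $n=2^d$ and $[K]=\{1,\dots,K\}$. An edge of $Q^d$ is \emph{open} if it belongs to $Q^d_p$, and a path or a matching is open if all its edges are. Neighbours and distances always refer to $Q^d$, and $e(X,Y)$ counts the edges of $Q^d$ between disjoint sets $X$ and $Y$. Asymptotic notation refers to $d\to\infty$ with $\eps$ fixed, and we assume that $d$ is large.

In a DFS, every item starts out \emph{unvisited}. It may be \emph{pushed} onto a stack, and it becomes \emph{finished} when it is \emph{popped} from the top of the stack. Free choices in a search are made by any fixed rule.

\subsection{Proof outline}\label{sec:outline}

For a large constant $k$, we split $V$ into $k^2$ equal classes, every two of which are joined by a regular bipartite graph. The union $W$ of $k$ of the classes is a first reservoir. A second reservoir $R$, of size $o(n)$, contains an almost shortest route between any two vertices.

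\begin{enumerate}
\item Matchings between consecutive classes cover almost all of $V\setminus W$ by \emph{short} paths, of constant length (Section~\ref{sec:short}).
\item A DFS alternating between short paths and vertices of $W$ merges almost all short paths into \emph{long} paths, with at least $2^{d^{3/4}}$ vertices each. It works because $W$ has $k$ times more vertices than the long paths can use, and because sets of size $2^{o(d)}$ span few edges (Section~\ref{sec:long}).
\item A second DFS joins almost all long paths into a cycle, using routes of length $O(d^{2/3})$ through $R$. Such a route is open with probability at least $2^{-O(d^{2/3}\log d)}$. There are at most $2^{-d^{3/4}}n$ long paths, so all the attempts together touch a negligible part of the cube (Section~\ref{sec:cycle}).
\end{enumerate}

\section{Preliminaries}\label{sec:prel}

We use K\"onig's theorem, which says that in a bipartite graph a largest matching and a smallest vertex cover have the same size. We also need two classical facts about the cube. The first is the edge-isoperimetric inequality.

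\begin{thm}[Harper \cite{H64}; see also \cite{H76}]\label{thm:harper}
Any $s\ge 1$ vertices of $Q^d$ span at most $\frac12s\log_2s$ edges.
\end{thm}

The second is a standard form of concentration of measure.

\begin{lemma}\label{lem:close}
If $A,B\subseteq V$ each have at least $n/d^3$ vertices, then $\dist(A,B)\le d^{2/3}$.
\end{lemma}
\begin{proof}
The function $f(x)=\dist(x,A)$ changes by at most one along each edge. Let $\mu$ be its average over $V$ and let $t=d^{2/3}/2$. By the bounded differences inequality \cite{M89}, each of the sets $\{f\le\mu-t\}$ and $\{f\ge\mu+t\}$ has size at most $\e^{-2t^2/d}n<n/d^3$. Since $f=0$ on $A$, we get $\mu<t$. Hence some $v\in B$ has $f(v)<\mu+t<2t$.
\end{proof}

The next two lemmas provide the partition and the reservoir $R$.

\begin{lemma}\label{lem:partition}
Let $K\le d$ be a power of two. Then $V$ has a partition into classes $V_1,\dots,V_K$ of equal size with the following property. For all $i,j\in[K]$, every vertex of $V_i$ has exactly $\Delta_{ij}$ neighbours in $V_j$, where $\Delta_{ij}=\Delta_{ji}\in\{\lfloor d/K\rfloor,\lceil d/K\rceil\}$.
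\end{lemma}
\begin{proof}
Write $K=2^t$ and choose $a_1,\dots,a_d\in\mathbb F_2^t$ so that every vector occurs $\lfloor d/K\rfloor$ or $\lceil d/K\rceil$ times. The classes are the fibres of the surjective linear map $x\mapsto\sum_s x_sa_s$. A vertex in the fibre of $b$ has one neighbour in the fibre of $b'$ for each $s$ with $a_s=b+b'$.
\end{proof}

\begin{lemma}\label{lem:reservoir}
There is a set $R\subseteq V$ of size $O(n/d)$ such that any two distinct vertices $u,v\in V\setminus R$ are joined in $Q^d$ by a path of length between $2$ and $\dist(u,v)+4$ whose internal vertices all lie in $R$.
\end{lemma}
\begin{proof}
View $Q^d$ as $Q^{d_1}\times Q^{d_2}$, where $d_1=\lfloor d/2\rfloor$ and $d_2=\lceil d/2\rceil$. Apply Lemma~\ref{lem:partition} to $Q^{d_i}$ with the largest admissible $K$, and let $D_i$ be one of the classes. Then $D_i$ has density at most $2/d_i$, and every vertex of $Q^{d_i}$ has a neighbour in $D_i$. Put
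\[
R=\{(x_1,x_2)\colon x_1\in D_1\text{ or }x_2\in D_2\}.
\]
Given $u=(u_1,u_2)$ and $v=(v_1,v_2)$, choose a neighbour $x\in D_1$ of $u_1$ and a neighbour $y\in D_2$ of $v_2$. The required path follows geodesics through
\[
(u_1,u_2),\quad (x,u_2),\quad (x,y),\quad (v_1,y),\quad (v_1,v_2).\qedhere
\]
\end{proof}

The last lemma bounds the number of queries in both searches.

\begin{lemma}\label{lem:queries}
Suppose that a random process makes a sequence of queries, each of which succeeds with probability at least $q$ given the past, and that there are never more than $s$ successes. Then, with probability at least $1-2/s$, it makes at most $2s/q$ queries.
\end{lemma}
\begin{proof}
Let $t=\lceil 2s/q\rceil$, and continue the process after it ends with dummy queries that always succeed. The number of successes among the first $t$ queries stochastically dominates $\mathrm{Bin}(t,q)$, whose mean is at least $2s$. By Chebyshev's inequality, this number exceeds $s$ with probability at least $1-4/(tq)\ge1-2/s$. In that case fewer than $t$ queries were genuine.
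\end{proof}

\section{Covering the cube with short paths}\label{sec:short}

From now on, let $k$ be the power of two with $8/\eps\le k<16/\eps$. Then $k\ge16$ and $p\ge k^5/d$. Set
\[
K=k^2,\qquad m=n/K,\qquad L=\big\lceil 2^{d^{3/4}}\big\rceil.
\]
Fix classes $V_1,\dots,V_K$, each of size $m$, as in Lemma~\ref{lem:partition}, and a set $R$ as in Lemma~\ref{lem:reservoir}. Put $W=V_1\cup\dots\cup V_k$.

\begin{lemma}\label{lem:short}
\Whp{} there is a family $\cP_1$ of at least $(1-3/k)m$ vertex-disjoint open paths which avoid $R$, each of the form $v_{k+1}v_{k+2}\dots v_K$ with $v_i\in V_i$ for all $i$.
\end{lemma}
\begin{proof}
Fix $k<i<K$ and let $\Delta=\Delta_{i,i+1}$, so that $p\Delta\ge(1-o(1))k^3$. Suppose that there is no open matching of size at least $(1-2/k^3)m$ between $V_i$ and $V_{i+1}$. By K\"onig's theorem, there are sets $X\subseteq V_i$ and $Y\subseteq V_{i+1}$ with $|X|+|Y|\ge(1+2/k^3)m$ and no open edge between them. Any two sets of this total size satisfy
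\[
e(X,Y)\ge\Delta|X|-\Delta(m-|Y|)\ge2\Delta m/k^3.
\]
By a union bound over $X$ and $Y$, the matching fails to exist with probability at most
\[
4^m\exp(-2p\Delta m/k^3)\le 4^m\e^{-(2-o(1))m}=o(1).
\]

So \whp{} the matchings exist for all $i$. Follow them from each of the $m$ vertices of $V_{k+1}$. The resulting paths are disjoint and each matching stops at most $2m/k^3$ of them, so at least $(1-2/k)m$ reach $V_K$. At most $|R|=o(m)$ of these meet $R$.
\end{proof}

We call the members of $\cP_1$ \emph{short paths}. There are at most $m$ of them, and each has $K-k$ vertices.

\section{Merging short paths via depth-first search}\label{sec:long}

In this section we use $W$ to merge almost all the short paths into much longer ones.

\begin{proposition}\label{prop:long}
Let $\ell=L(K-k+1)-1$. \Whp{} there is a family $\cP_2$ of vertex-disjoint open paths, each with exactly $\ell$ vertices, which avoid $R$ and together cover at least $(1-7/k)n$ vertices.
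\end{proposition}
\begin{proof}
Expose the edges inside $V\setminus(W\cup R)$ and fix a family $\cP_1$ as in Lemma~\ref{lem:short}. We run a DFS whose items are the short paths and the vertices of $W\setminus R$.

When an item is pushed, it receives an \emph{exit}. A vertex is its own exit, and the exit of a short path is one of its two endpoints. Let $x$ be the exit of the top item of the stack. A \emph{candidate} is an edge $xy$ of $Q^d$, not yet queried, such that
\begin{itemize}
\item $y$ is an unvisited vertex of $W\setminus R$, if the top item is a short path;
\item $y$ is an endpoint of an unvisited short path, if the top item is a vertex.
\end{itemize}
Starting with $\cP_2=\varnothing$, we repeatedly carry out the first applicable rule below.
\begin{enumerate}[(a)]
\item If the stack is empty, push an unvisited short path, with either endpoint as its exit. If there is none, stop.
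\item If the stack contains $L$ short paths, add the path formed by its items to $\cP_2$ and empty the stack. These items are \emph{used}; they do not count as finished.
\item If there is a candidate $xy$, query whether it is open. If it is, push the item containing $y$. When that item is a short path, its exit is the endpoint other than $y$.
\item Pop the top item.
\end{enumerate}
The stack alternates between short paths and vertices of $W$, starting with a short path, and together with the edges that pushed them its items form an open path. Hence the stack always has fewer than $2L$ items. Each member of $\cP_2$ consists of $L$ short paths and $L-1$ vertices of $W$, so it has $\ell$ vertices.

At the end, every short path is used or finished. Let $A$ be the set of exits of the finished short paths. We bound $|A|$ by counting the edges between $A$ and $W$. On the one hand,
\begin{equation}\label{eq:lower}
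e(A,W)\ge k\lfloor d/K\rfloor\,|A|=(1-o(1))\,d|A|/k.
\end{equation}
On the other hand, each edge $aw$ with $a\in A$ and $w\in W$ is of one of the following types.
\begin{enumerate}[(1)]
\item \emph{The vertex $w$ lies in $R$.} There are at most $d|R|=o(dm)$ such edges.

\item \emph{The vertex $w$ is used.} At most $|\cP_1|\le m$ vertices of $W$ are used. Each has at most $2\lceil d/K\rceil$ neighbours in $A$, because $A\subseteq V_{k+1}\cup V_K$. This gives at most $(2+o(1))dm/k^2$ edges.

\item \emph{The edge $aw$ was queried.} Each query concerns an unexposed edge, and each success pushes a new item, so there are at most $n$ successes. By Lemma~\ref{lem:queries}, \whp{} there are at most $2n/p\le2dm/k^3$ queries.

\item \emph{None of the above holds.} Let $P$ be the finished short path with exit $a$, and consider the first moment at which one of the items $P$ and $w$ is popped. The other one is not unvisited, since then $aw$ would be a candidate. It is not finished or used either, so it is on the stack. Thus $aw$ joins the exits of two items which are on the stack at the same time.

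Split the run into at most $n/L+1$ periods, each containing at most $L$ pushes. At most $3L$ items appear on the stack during one period, and by Theorem~\ref{thm:harper} their exits span at most $\frac32L\log_2(3L)$ edges. So the number of edges of this type is $O(n\log L)=O(nd^{3/4})=o(dm)$.
\end{enumerate}
Comparing these bounds with \eqref{eq:lower}, we find that \whp{}
\[
|A|\le\left(\frac2k+\frac2{k^2}+o(1)\right)m\le\frac{3m}{k}.
\]
Then at least $(1-6/k)m$ short paths are used, and they cover at least $(1-6/k)m(K-k)\ge(1-7/k)n$ vertices.
\end{proof}

\section{Joining the long paths into a cycle}\label{sec:cycle}

It remains to connect the paths of $\cP_2$ through $R$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Expose the edges inside $V\setminus R$ and fix a family $\cP_2$ as in Proposition~\ref{prop:long}. Set
\[
M=|\cP_2|,\qquad h=\lceil M/d\rceil,\qquad r=d^{2/3}+4.
\]
Since $n/2\le M\ell\le n$ and $L\le\ell\le KL$, we have $M=\Theta(n/L)$ and $h=o(M)$.

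Orient each path of $\cP_2$. Call its first $\lceil\ell/d\rceil$ vertices its \emph{head} and its last $\lceil\ell/d\rceil$ vertices its \emph{tail}. For distinct $P,P'\in\cP_2$, a \emph{link} from $P$ to $P'$ is a path in $Q^d$ of length between $2$ and $r$ which starts in the tail of $P$, ends in the head of $P'$, and has all its internal vertices in $R$. To \emph{query} a link is to expose its edges, and the query succeeds if the link is open. A link is \emph{fresh} if it is vertex-disjoint from all links queried so far. No edge of a fresh link has been exposed, so it is open with conditional probability at least $p^r\ge d^{-r}$.

We query fresh links in two phases.
\begin{enumerate}[(I)]
\item Run the following DFS on the items of $\cP_2$. If the stack is empty, push an unvisited path. Otherwise, if there is a fresh link from the top path to an unvisited path, query it, and push that path if the query succeeds. If there is no such link, pop the top path. Stop as soon as the numbers of unvisited and finished paths are equal. This moment comes, because their difference starts at $M$ and drops by one with every push or pop.
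\item If the stack now has at least $2h$ paths, query fresh links from its top $h$ paths to its bottom $h$ paths, until one succeeds or none remains.
\end{enumerate}
There are at most $M$ successes in all. By Lemma~\ref{lem:queries}, \whp{} there are at most $2Md^r$ queries, and we assume that this is the case. Let $Z$ be the set of all vertices on queried links. The number of vertices within distance $r$ of $Z$ is at most
\begin{equation}\label{eq:near}
2Md^r\cdot(r+1)\cdot(d+1)^r\le\frac nL\cdot2^{O(d^{2/3}\log d)}=o(n/d^2).
\end{equation}
We claim that
\begin{equation}\tag{$*$}\label{eq:claim}
\parbox{0.85\textwidth}{for any two disjoint families $\cA,\cB\subseteq\cP_2$ of at least $h$ paths each, some link from a path of $\cA$ to a path of $\cB$ avoids $Z$, and so is fresh throughout both phases.}
\end{equation}
Indeed, the tails of $\cA$ contain at least $h\ell/d\ge n/(2d^2)$ vertices, and so do the heads of $\cB$. By \eqref{eq:near}, at least $n/d^3$ vertices in the tails of $\cA$ are at distance more than $r$ from $Z$. By Lemma~\ref{lem:close}, one of them, say $u$, is within distance $d^{2/3}$ of a vertex $v$ in a head of $\cB$. Lemma~\ref{lem:reservoir} gives a link from $u$ to $v$. It starts at $u$ and has length at most $r$, so it avoids $Z$. This proves \eqref{eq:claim}.

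At the end of phase (I) there is no fresh link from a finished path to an unvisited one, since such a link would have prevented the former from being popped. These two families have the same size, so by \eqref{eq:claim} each has fewer than $h$ members. The stack therefore holds more than $M-2h\ge2h$ paths, and phase (II) takes place. By \eqref{eq:claim} again, it cannot run out of fresh links, so it ends with a success.

This last link, together with the links between consecutive paths on the stack, arranges at least $M-4h$ paths in a cyclic order. The links are open and pairwise disjoint, and they meet the paths of $\cP_2$ only at their endpoints. Each of the paths is entered in its head and left from its tail. We obtain an open cycle of length at least
\[
(M-4h)\big(\ell-2\lceil\ell/d\rceil\big)=(1-o(1))M\ell\ge(1-8/k)n\ge(1-\eps)2^d.\qedhere
\]
\end{proof}

\end{document}
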